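\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cs}{c_{\mathrm{sLSI}}}
\newcommand{\cl}{c_{\mathrm{LSI}}}

\begin{document}
\title{Strong hypercontractivity on stratified Lie groups: the critical time and the relation to the classical logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
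We study the dilation semigroup acting on log-subharmonic functions on a stratified Lie group $G$ with heat kernel measure. We show that the strong logarithmic Sobolev inequality is equivalent to strong hypercontractivity on the whole $L^p$ cone, as conjectured by Eldredge. The classical logarithmic Sobolev inequality on $G$ is equivalent, with the same constants, to the strong one on all the groups $G\times\R^n$. On a single non-abelian group, however, the strong inequality has a strictly smaller best constant. For such groups the semigroup is bounded from $L^p$ to $L^q$, $p<q$, exactly when $t>\frac12\log(q/p)$, and it becomes contractive after a positive delay which is bounded uniformly in $p$ and $q$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Janson \cite{janson} proved that, for Gaussian measure, the dilation $f\mapsto f(e^{-t}\,\cdot)$ is a contraction from holomorphic $L^p$ to $L^q$ as soon as
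\[
t\ge t_J(p,q):=\tfrac12\log(q/p),\qquad 0<p\le q<\infty .
\]
This is called strong hypercontractivity. Graczyk, Kemp and Loeb \cite{gkl10,gkl15} extended it to log-subharmonic functions on $\R^n$. They also identified its infinitesimal form, the strong logarithmic Sobolev inequality, in analogy with Gross's theorem \cite{gross}.

Eldredge \cite{eld} carried this theory to heat kernel measures on stratified Lie groups. His main theorem states that the classical logarithmic Sobolev inequality implies the strong one, and that the strong one is equivalent to \emph{partial} strong hypercontractivity, in which the function is assumed in advance to lie in $L^q$. All constants are preserved. He conjectured that the $L^q$ assumption can be dropped, and noted that the density statement which would imply this was unknown \cite[Remark 1.4]{eld}. Recently Baudoin and Yang \cite[Theorem E and Proposition 5.1]{by} proved the classical inequality on every stratified group. Together, these two papers give partial strong hypercontractivity for $t\ge c\log(q/p)$, where $c$ is the classical logarithmic Sobolev constant of the group.

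Here we prove the conjecture, determine in what sense Eldredge's first implication can be reversed, and find the true role of Janson's time. It turns out that on a non-abelian group the time $c\log(q/p)$ is never optimal for $p<q$, and that it has the wrong leading coefficient as $q/p\to\infty$.

\subsection{Statement of results}

Let $G$ be a stratified Lie group with sub-gradient $\nabla$, sub-Laplacian $\Delta$, dilations $\delta_\lambda$ and Haar measure $m$. Let $E$ be the generator of the dilations, so that $e^{-tE}f=f\circ\delta_{e^{-t}}$. Let $\rho_\tau$ be the kernel of $e^{\tau\Delta/2}$, and put $\mu_\tau=\rho_\tau\,dm$, $\rho=\rho_1$, $\mu=\mu_1$. Thus $\mu$ corresponds to $s=2$ in \cite{eld}; other times follow by scaling. We write $\mu(f)=\int f\,d\mu$, $L^p=L^p(\mu)$ and $\Ent f=\mu(f\log f)-\mu(f)\log\mu(f)$. The cone $LSH$ of \textbf{log-subharmonic} functions consists of the positive $f\in C^2(G)$ with $\Delta\log f\ge0$.

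For $c>0$ and $\beta\ge0$ we consider three statements.
\begin{itemize}
\item The \textbf{classical logarithmic Sobolev inequality}:
\begin{equation}\label{LSI}\tag{LSI}
\Ent f\le c\,\mu(|\nabla f|^2/f)+\beta\mu(f),\qquad 0<f\in C^1(G)\cap L^1 .
\end{equation}
\item The \textbf{strong logarithmic Sobolev inequality}:
\begin{equation}\label{sLSI}\tag{sLSI}
\Ent f\le c\,\mu(\Delta f)+\beta\mu(f),\qquad f\in LSH\cap L^1 .
\end{equation}
In \cite{eld} this is written with $\mu(Ef)$ in place of $\mu(\Delta f)$, for a smaller class of functions. The two forms are equivalent; see Remark \ref{forms}.
\item \textbf{Strong hypercontractivity}: for $0<p\le q<\infty$,
\begin{equation}\label{sHC}\tag{sHC}
\|e^{-tE}f\|_q\le e^{\beta(1/p-1/q)}\|f\|_p,\qquad t\ge c\log(q/p),\quad f\in LSH\cap L^p .
\end{equation}
Its \textbf{partial} form is the same statement for $f\in LSH\cap L^q$ only.
\end{itemize}

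\begin{theorem}\label{A}
Let $G$ be any stratified Lie group, and fix $c>0$, $\beta\ge0$.
\begin{enumerate}
\item[(i)] The statements \eqref{sLSI}, \eqref{sHC} and partial \eqref{sHC} are equivalent. Moreover, $LSH\cap L^q$ is dense in $LSH\cap L^p$ whenever $0<p<q<\infty$.
\item[(ii)] \eqref{LSI} holds on $G$ if and only if \eqref{sLSI} holds on $G\times\R^n$ for every $n$.
\end{enumerate}
\end{theorem}

Let $\cl(G,\beta)$ and $\cs(G,\beta)$ be the least $c$ for which \eqref{LSI} and \eqref{sLSI} hold. If $G$ is abelian, both equal $\frac12$ for every $\beta$. In every other case, the Euclidean factors in (ii) are needed.

\begin{theorem}\label{B}
If $G$ is non-abelian, then for every $\beta\ge0$,
\[
\tfrac12<\cs(G,\beta)<\cl(G,\beta)=\lim_{n\to\infty}\cs(G\times\R^n,\beta).
\]
Furthermore, \eqref{sLSI} and \eqref{sHC} hold with some $\beta<\infty$ if and only if $c>\frac12$.
\end{theorem}

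In particular, \eqref{sLSI} and \eqref{sHC} do not tensorize.

Next put $\|e^{-tE}\|_{p\to q}=\sup\|e^{-tE}f\|_q/\|f\|_p$, the supremum being over $LSH\cap L^p$. Let $t_*(p,q)$ be the infimum of the $t\ge0$ for which this equals $1$.

\begin{theorem}\label{C}
Let $G$ be non-abelian. There are constants $1<K_1\le K_2<\infty$, depending only on $G$, such that the following holds for all $0<p<q<\infty$.
\begin{enumerate}
\item[(i)] $\|e^{-tE}\|_{p\to q}<\infty$ if and only if $t>t_J(p,q)$. In fact, some $f\in LSH\cap L^p$ has $e^{-tE}f\notin L^q$ for all $0\le t\le t_J(p,q)$.
\item[(ii)] $\|e^{-tE}\|_{p\to q}=1$ if and only if $t\ge t_*(p,q)$, and
\[
\tfrac12\log\bigl(1+K_1(\tfrac qp-1)\bigr)\le t_*(p,q)\le\tfrac12\log\bigl(1+K_2(\tfrac qp-1)\bigr).
\]
\end{enumerate}
\end{theorem}

Thus $t_*-t_J$ is comparable to $1-p/q$, and Janson's theorem for log-subharmonic functions characterizes Euclidean space among stratified groups.

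\begin{remark}
We do not determine the exact values of $\cs$ or $t_*$. They cannot be bounded independently of the group, even in step two (Example \ref{large}). Our proofs do not use the results of \cite{by}.
\end{remark}

\section{Stratified Lie groups and their heat kernels}

\subsection{Notation and standard facts}

The Lie algebra of $G$ is a finite sum $\bigoplus V_j$ with $[V_1,V_j]=V_{j+1}$, and $V_1$ carries an inner product. An orthonormal basis $\xi_i$ of $V_1$ gives left-invariant vector fields $X_i$, with $\nabla f=\sum(X_if)\xi_i$ and $\Delta=\sum X_i^2$. Let $D$ be the homogeneous dimension and $d(x)$ the Carnot--Carath\'eodory distance from the identity $e$ to $x$. Then $d(xy)\le d(x)+d(y)$, $d(x^{-1})=d(x)$ and $d\circ\delta_\lambda=\lambda d$. Convolution is $(f*g)(x)=\int f(y)g(y^{-1}x)\,dy$. Constants called $C$ may change from line to line.

We use the following known facts; for the first three see \cite[Chapter 5]{blu}.
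\begin{enumerate}
\item[(F1)] There is a function $N$, homogeneous of degree one, which is positive, smooth and subharmonic on $G\setminus\{e\}$. If $D\ge3$, let $N^{2-D}$ be the fundamental solution; otherwise use the Euclidean norm.
\item[(F2)] If $f\ge0$ and $\Delta f\ge0$, then $f(x)\le C\int_{d(y)\le1}f(xy)\,dy$.
\item[(F3)] Harmonic distributions are smooth. A harmonic function with $u\le C(1+d^2)$ is a polynomial of homogeneous degree at most two. (Harnack's inequality gives $|u|\le C(1+d^2)$, and then interior estimates and scaling show that the horizontal derivatives of order three vanish.)
\item[(F4)] The $L^2$ Poincar\'e inequality for $m$ holds on balls \cite{jerison}. A family with $h$ and $\nabla h$ bounded in $L^2_{\rm loc}$ is precompact in $L^2_{\rm loc}$, by the subelliptic estimate \cite{hormander}.
\item[(F5)] A harmonic function on $G$ which vanishes on a nonempty open set is zero. This is Bony's uniqueness theorem \cite[\S4]{bony} for sums of squares of analytic, bracket generating vector fields.
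\end{enumerate}

Let $H^1$ be the space of $F\in L^2$ with weak sub-gradient in $L^2$. Cutting off and mollifying on the left shows that $C_c^\infty(G)$ is dense in $H^1$. By the usual approximations, \eqref{LSI} is equivalent to
\begin{equation}\label{L2}
\Ent F^2\le4c\,\mu(|\nabla F|^2)+\beta\mu(F^2),\qquad F\in H^1,
\end{equation}
and it suffices to check \eqref{LSI} for $f=F^2+\epsilon$ with $F\in C_c^\infty(G)$ and $\epsilon>0$.

In exponential coordinates, let $w=\sum w_i\xi_i$ be the $V_1$ component of $x\in G$. It is standard Gaussian under $\mu$, and $|w|\le d$. Given $\zeta\in V_2^*$, let $z(x)$ be the value of $\zeta$ on the $V_2$ component of $x$. Define a skew map $J$ of $V_1$ by $Jw\cdot w'=\frac12\zeta([w,w'])$; it vanishes only if $\zeta=0$. Then
\begin{equation}\label{z}
z(xx')=z(x)+z(x')+Jw\cdot w',\qquad\nabla z=Jw,\qquad\Delta z=0 .
\end{equation}
For polynomials $P$ we have $\frac{d}{d\tau}\mu_\tau(P)=\frac12\mu_\tau(\Delta P)$, so $\mu(z^2)=\frac12\|J\|_{HS}^2$. The map $x\mapsto\delta_{-1}(x^{-1})$ preserves $\mu$ and $w$ and reverses the sign of $z$. Hence $z$ is orthogonal in $L^2$ to all functions of $w$.

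\subsection{Properties of the heat kernel}

The functions $\rho_\tau$ are positive Schwartz functions, invariant under inversion, and $\mu_\tau$ is the image of $\mu$ under $\delta_{\sqrt\tau}$. Replacing $f$ by $f^p$ therefore gives
\begin{equation}\label{reduce}
\|e^{-tE}\|_{p\to q}^p=\sup_{f\in LSH\cap L^1}\frac{\mu_\tau(f^r)^{1/r}}{\mu(f)},\qquad r=q/p,\quad\tau=e^{-2t}.
\end{equation}
Janson's time corresponds to $r\tau=1$. By \cite[Theorem IV.4.2]{vsc} and \cite[Theorem 1]{var}, for each $\eta\in(0,1)$,
\begin{gather}
C_\eta^{-1}\tau^{-D/2}e^{-(1+\eta)d^2/2\tau}\le\rho_\tau\le C_\eta\tau^{-D/2}e^{-(1-\eta)d^2/2\tau},\qquad\tau>0,\label{gauss}\\
|\nabla\rho_\tau|+|\partial_\tau\rho_\tau|\le C_\eta e^{-(1-\eta)d^2/2},\qquad\tfrac12\le\tau\le1.\label{grad}
\end{gather}

The next lemma compares kernels at nearby times, using bridge measures. Bridge measures also appear in \cite[\S4]{by}, where a lower bound $\tau\partial_\tau\log\rho_\tau\ge C^{-1}d^2/\tau-C$ is proved. We need the sharp coefficient, but only in integrated form.

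\begin{lemma}\label{time}
\begin{enumerate}
\item[(i)] For $\epsilon\in(0,1)$ and $0\le h\le\frac12$ we have $\rho_{1-h}\le C_\epsilon e^{-(1-\epsilon)hd^2/2}\rho$.
\item[(ii)] $\displaystyle\limsup_{d(x)\to\infty}\frac{d(x)^2}{2\rho(x)}\int_{1/2}^1\rho_\tau(x)\,d\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in G$, $t>0$ and $n\in\mathbb N$, and put $s=t/n$. On the tuples with $y_1\cdots y_n=x$, consider the probability measure $\rho_t(x)^{-1}\prod_i\rho_s(y_i)\,dy_1\cdots dy_{n-1}$. By the semigroup property,
\begin{equation}\label{bridge}
\frac{\rho_{t+h_1+\dots+h_n}(x)}{\rho_t(x)}=\EE\prod_{i=1}^n\frac{\rho_{s+h_i}(y_i)}{\rho_s(y_i)},\qquad h_i>-s .
\end{equation}

(i) Put $\kappa=\epsilon/3$ and $\eta=\kappa^2/2$. For $h\ge\kappa/2$ the claim follows from \eqref{gauss}, since $\frac{1-\eta}{1-h}-(1+\eta)\ge h-3\eta\ge(1-\epsilon)h$. For $0<h<\kappa/2$, take $t=1-h$ and $n=\lceil\kappa t/h\rceil$, so that $a:=h/s\in[\kappa,2\kappa]$. Since $1-\eta-\frac{1+\eta}{1+a}\ge(1-\epsilon)a$, \eqref{gauss} gives
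\[
\rho_{s+h}(y)/\rho_s(y)\ge C_\epsilon^{-1}\exp\bigl((1-\epsilon)h\,d(y)^2/2s^2\bigr).
\]
Use \eqref{bridge} with one $h_i$ equal to $h$ and the others zero, and average over $i$. Since $\sum d(y_i)\ge d(x)$, we have $\frac1n\sum d(y_i)^2/s^2\ge d(x)^2/t^2\ge d(x)^2$. Jensen's inequality now gives (i).

(ii) Write $Q(h)=\rho_{1-h}(x)/\rho(x)$. Fix $a>0$ and $k\in\mathbb N$. For large $d(x)$ take $h=a/d(x)^2$, $t=1$ and $n=\lfloor1/(2h)\rfloor$. By (i) and scaling, $R_i=\rho_{s-h}(y_i)/\rho_s(y_i)$ is at most a constant $C_0=C_0(G)$. By \eqref{bridge}, a product of $j$ distinct $R_i$ has expectation $Q(jh)$. At most a fraction $k^2/n$ of the $k$-tuples of indices contain a repetition, so
\[
Q(h)^k\le\EE\Bigl[\Bigl(\frac1n\sum_iR_i\Bigr)^k\Bigr]\le Q(kh)+\frac{k^2C_0^k}{n}\le C_\epsilon e^{-(1-\epsilon)ka/2}+\frac{k^2C_0^k}n .
\]
Let $d(x)\to\infty$, take $k$th roots, and then let $k\to\infty$ and $\epsilon\to0$. We get $\limsup Q(a/d(x)^2)\le e^{-a/2}$. The expression in (ii) equals $\frac12\int_0^{d(x)^2/2}Q(a/d(x)^2)\,da$, and its integrand is at most $Ce^{-a/4}$ by (i). The reverse Fatou lemma finishes the proof.
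\end{proof}

The following proof adapts the convexity argument for the Duhamel two-point function in quantum statistical mechanics \cite{dls}.

\begin{lemma}\label{hess}
We have $\nabla\rho(e)=0$, and $X^2\log\rho(e)\le-1$ for every left-invariant horizontal unit vector field $X$.
\end{lemma}

\begin{proof}
The first claim follows from invariance under inversion. We may take $X=X_1$. Write $Xf=f*\xi$, where $\xi$ is a distribution supported at $e$ and odd under inversion. For $0\le s\le1$, with $\rho_0$ the Dirac mass, set
\[
g_s=\rho_{s/2}*\xi*\rho_{(1-s)/2},\qquad k(s)=-(\rho_s*\xi*\rho_{1-s}*\xi)(e).
\]
The value at $e$ of a convolution is invariant under cyclic permutation of its factors. Hence $k$ is continuous, $k(0)=k(1)=-X^2\rho(e)$, and $\int g_sg_{s'}\,dm=k(\frac{s+s'}2)$. Expanding $\int(g_s-g_{s'})^2dm\ge0$ shows that $k$ is convex. Thus $k\le-X^2\rho(e)$.

Since $\Delta(w_1\rho_s)=w_1\Delta\rho_s+2X\rho_s$, the heat equation shows that $s\mapsto X[(w_1\rho_s)*\rho_{1-s}](e)$ has derivative $k(s)$. Its limits at $0$ and $1$ are $0$ and $\rho(e)$. So $\rho(e)=\int_0^1k\le-X^2\rho(e)$.
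\end{proof}

We can now show that two equations, which will arise from extremals of \eqref{LSI}, have no nonzero harmonic solutions.

\begin{lemma}\label{rigid}
Let $c>\frac12$ and $\ell=\log\rho$, and let $u$ be harmonic on $G$. Then $u=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $2c\nabla u\cdot\nabla\ell+u=0$;
\item[(ii)] $c|\nabla u|^2+2c\nabla u\cdot\nabla\ell+u=0$ and $u\le C(1+d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda=1/(2c)<\lambda'<1$, and let $\gamma_t$ be an integral curve of $\sum(X_i\ell)X_i$. By Lemma \ref{hess} there is a ball $B$ about $e$ such that, while $\gamma_t\in B$,
\[
\frac d{dt}|\nabla\ell|^2=2\sum_{i,j}(X_i\ell)(X_j\ell)X_iX_j\ell\le-2\lambda'|\nabla\ell|^2 .
\]
The length of $\gamma$ before leaving $B$ is thus at most $|\nabla\ell(\gamma_0)|/\lambda'$. So if $\gamma_0$ is close enough to $e$, the curve stays in $B$, and $|\nabla\ell(\gamma_t)|=O(e^{-\lambda't})$. The equation gives both $u(\gamma_t)=e^{-\lambda t}u(\gamma_0)$ and $|u(\gamma_t)|\le2c(\sup_B|\nabla u|)\,|\nabla\ell(\gamma_t)|$. Hence $u(\gamma_0)=0$, and (F5) applies.

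(ii) By (F3), $u=u_0+b\cdot w+\frac12Sw\cdot w+z$, with $S$ symmetric of trace zero and $z$ as in \eqref{z}. Multiply the equation by a polynomial $P$ and integrate by parts, using $\Delta u=0$:
\[
2c\,\mu(\nabla u\cdot\nabla P)=\mu\bigl((u+c|\nabla u|^2)P\bigr).
\]
Here $\nabla u=b+Sw+Jw$ depends only on $w$. The choice $P=z$ gives $2c\|J\|_{HS}^2=\frac12\|J\|_{HS}^2$, so $z=0$. Letting $P$ range over polynomials in $w$, Gaussian integration by parts gives $2c\,w\cdot\nabla u=u+c|\nabla u|^2$. The quadratic terms give $(2c-\frac12)S=cS^2$, and taking traces shows $S=0$. The linear terms then give $2cb=b$. So $b=0$, and finally $u_0=0$.
\end{proof}

\section{Estimates for log-subharmonic functions}

A positive $C^2$ function is in $LSH$ exactly when $\Delta f\ge|\nabla f|^2/f=4|\nabla\sqrt f|^2$. The cone is stable under sums, products, positive powers, dilations and left translations, and under $f\mapsto\varphi*f$ for a probability density $\varphi\in C_c^\infty(G)$; see \cite[Section 3]{eld}. By (F2) and the lower bound in \eqref{gauss}, for every $\epsilon>0$,
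\begin{equation}\label{point}
f\le C_\epsilon\,e^{(1+\epsilon)d^2/2}\mu(f),\qquad f\in LSH\cap L^1 .
\end{equation}

\begin{definition}
We call $f\in LSH$ \textbf{tame} if $\inf f>0$ and $f+|\nabla f|+|Ef|\le Ce^{\theta d^2/2}$ for some $C$ and some $\theta\in(0,1)$.
\end{definition}

By \cite[Lemma 2.21]{eld}, if $f\in LSH$ and $f,|\nabla f|,Ef\in L^1$, in particular if $f$ is tame, then
\begin{equation}\label{euler}
\mu(\Delta f)=\mu(Ef)<\infty .
\end{equation}

\begin{lemma}\label{dynkin}
Let $g\in C^2(G)$ satisfy $|g|+|\nabla g|\le Ce^{\theta d^2/2}$ with $\theta<1$, and suppose $\Delta g\le k$ with $k\ge0$. Then
\[
\mu_b(g)-\mu_a(g)\le\frac12\int_a^b\mu_\tau(k)\,d\tau,\qquad0\le a<b\le1 .
\]
In particular, $\mu_\tau(f)$ is nondecreasing on $[0,1]$ for subharmonic $f$ of this growth.
\end{lemma}

\begin{proof}
For compactly supported $g$ there is equality with $\Delta g$ in place of $k$. Apply this to $g\cdot(\chi\circ\delta_{1/n})$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $e$. Its sub-Laplacian is at most $k+C(|g|+|\nabla g|)/n$. Let $n\to\infty$. For the last claim take $g=-f$ and $k=0$.
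\end{proof}

Next comes a weighted estimate in the spirit of the $U$-bounds of Hebisch and Zegarli\'nski \cite{hz}; compare also \cite[Lemma 4.8]{by}. What matters here is that it is localized at infinity and has coefficient close to $1$.

\begin{lemma}\label{U}
For $\epsilon>0$ there is $R_0\ge1$ with the following property. If $R\ge R_0$, $f$ is tame, $a\ge0$ and $g=(\sqrt f-a)^2$, then
\[
\int_{d>2R}d^2g\,d\mu\le(1+\epsilon)\int_{d>R}\Delta f\,d\mu+\int_{d>R}g\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\sqrt f$ is subharmonic, $\Delta g\le\Delta f$. Also $|\nabla g|^2=4g|\nabla\sqrt f|^2\le g\,\Delta f$.

Fix $\eta>0$ with $(1+\eta)^2<1+\epsilon$. Choose $Q$ homogeneous of degree two and smooth away from $e$, with $d^2\le Q\le(1+\eta)d^2$. Choose a smooth $\chi:G\to[0,1]$ equal to $0$ on $\{d\le1\}$ and to $1$ on $\{d\ge2\}$. Then $W=Q\cdot(\chi\circ\delta_{1/R})$ satisfies $|\nabla W|\le Cd$ and $|\Delta W|\le C$, uniformly in $R\ge1$. Hence
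\[
\Delta(Wg)\le1_{\{d>R\}}\bigl[(1+\eta)d^2\Delta f+Cd\,(g+\Delta f)\bigr].
\]
For large $R$, Lemma \ref{time} gives $\frac12\int_{1/2}^1\rho_\tau\,d\tau\le(1+\eta)\rho/d^2$ and $W\rho_{1/2}\le\frac12\rho$ on $\{d>R\}$. By Lemma \ref{dynkin} on $[\frac12,1]$,
\[
\mu(Wg)\le\int_{d>R}\Bigl[\bigl((1+\eta)^2+\tfrac CR\bigr)\Delta f+\bigl(\tfrac12+\tfrac CR\bigr)g\Bigr]d\mu .\qedhere
\]
\end{proof}

\begin{corollary}\label{weighted}
If $f$ is tame and $\mu(f)=1$, then $\mu\bigl((1+d^2)(\sqrt f-1)^2\bigr)\le C\mu(\Delta f)$, with $C=C(G)$.
\end{corollary}

\begin{proof}
In Lemma \ref{U} take $\epsilon=1$ and $R=R_0$, and let $a$ be the Haar average of $\sqrt f$ on $B=\{d\le2R\}$. As $d^2\ge4$ off $B$, the integral of $g$ off $B$ can be absorbed in the left side. With (F4) we obtain
\[
\mu((1+d^2)g)\le C\mu(\Delta f)+C\int_B|\nabla\sqrt f|^2dm\le C\mu(\Delta f).
\]
Finally, $|1-a|=\bigl|\|\sqrt f\|_2-a\bigr|\le\mu(g)^{1/2}$.
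\end{proof}

Multiplication by a cutoff destroys subharmonicity. We use the standard gluing construction of potential theory instead.

\begin{lemma}\label{glue}
Let $k\ge1$, and let $u\in C^2(G)$ be subharmonic with $|u|\le Ld^k$ outside a compact set. For all large $R$ there is a subharmonic $u_R\in C^2(G)$ with $u_R\ge\min(u,0)$ and
\[
u_R=u\ \text{ on }\{N\le R/2\},\qquad|u_R|\le A\min(d^k,R^{k-1}d)\ \text{ on }\{N>R/2\}.
\]
Here $A$ depends only on $G$, $k$ and $L$.
\end{lemma}

\begin{proof}
For large $R$ we have $|u|\le L'R^k$ on $\{N\le3R\}$, with $L'=L'(G,k,L)$. The function $v=(2L'+2)R^{k-1}(N-R)$ is subharmonic off $e$. It satisfies $v\le u-1$ on $\{N\le R/2\}$ and $v\ge u+1$ on $\{2R\le N\le3R\}$. Let $\psi$ be smooth and convex with $\psi(s)=|s|$ for $|s|\ge1$. The function $M(a,b)=\frac12(a+b+\psi(a-b))$ is convex and nondecreasing in each variable, so it preserves subharmonicity. Put $u_R=M(u,v)$ on $\{N<3R\}$ and $u_R=v$ on $\{N>2R\}$. The stated bounds follow since $N$ is comparable to $d$.
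\end{proof}

\section{Examples}

On any $G$, the function $f=e^{\lambda w_1-\lambda^2/2}\in LSH$ has $\mu(f)=1$, $\Ent f=\lambda^2/2$ and $\mu(\Delta f)=\mu(|\nabla f|^2/f)=\lambda^2$. Letting $\lambda\to\infty$, we see that
\begin{equation}\label{half}
\text{each of \eqref{LSI} and \eqref{sLSI} forces }c\ge\tfrac12 .
\end{equation}
For the rest of this section $G$ is non-abelian. By the normal form of a nonzero skew map, we can choose $\zeta$ and the orthonormal basis so that $J\xi_1=\xi_2$ and $J\xi_2=-\xi_1$.

\subsection{Functions concentrated far from the identity}

\begin{proposition}\label{unbounded}
For each $r>1$ there is $f\in LSH\cap L^1$ with $\mu_\tau(f^r)=\infty$ for all $\tau\in[1/r,1]$.
\end{proposition}

\begin{proof}
Let $\epsilon=1/(8r)$ and $P=|w|^4+z^2$. By \eqref{z}, $\Delta P\le C|w|^2$, so
\[
\Delta\log(R^4+P)\le C|w|^2/(R^4+|w|^4)\le C/R^2 .
\]
Fix $R\ge1$ so large that $g=e^{\epsilon|w|^2}/(R^4+P)$ is in $LSH$, and put
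\[
f_\lambda(x)=e^{\lambda w_1-\lambda^2/2}\,g\bigl(\exp(-\lambda\xi_1)x\bigr)\in LSH .
\]
We claim that, for large $\lambda$,
\begin{equation}\label{claim}
\mu(f_\lambda)\le C/\lambda,\qquad\mu_{1/r}(f_\lambda^r)\ge1/(C\lambda).
\end{equation}

Let $a\in\{1,r\}$ and $\tau=1/a$. Under $\mu_\tau$, the pair $(w,z)$ has the law of $(B(\tau),A)$, where $B$ is standard Brownian motion in $V_1$ and $A=\int_0^\tau JB\cdot dB$. The factor $e^{a(\lambda w_1-\lambda^2/2)}$ is the Cameron--Martin density for the shift of $B(t)$ by $\lambda t\xi_1/\tau$. This shift changes $A$ into $A+\lambda B_2(\tau)-\lambda S$, where $S=\frac2\tau\int_0^\tau B_2\,dt$. Left translation by $\exp(-\lambda\xi_1)$ sends $(w,z)$ to $(w-\lambda\xi_1,z-\lambda w_2)$. Therefore
\[
\mu_\tau(f_\lambda^a)=\EE\,\frac{e^{a\epsilon|B(\tau)|^2}}{\bigl(R^4+|B(\tau)|^4+(A-\lambda S)^2\bigr)^a}.
\]
Let $\phi$ be the positive multiple of $t(\tau-t)$ with $\int_0^\tau(\phi')^2=1$. Write $B=B^\circ+Z\phi\,\xi_2$, where $Z=\int_0^\tau\phi'\,dB_2$ is standard normal and independent of $B^\circ$. Then $B(\tau)=B^\circ(\tau)$, $A=A_0+ZA_1$ and $S=S_0+Zs_1$. Here $A_0$, $S_0$ and $A_1=2\int_0^\tau B_1\phi'\,dt$ are functions of $B^\circ$, and $s_1>0$ is a constant. Given $B^\circ$, the variable $A-\lambda S$ is Gaussian with mean $A_0-\lambda S_0$ and standard deviation $|A_1-\lambda s_1|$.

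On the event $\{|A_1|\le\lambda s_1/2\}$, its conditional density is at most $C/\lambda$. The complementary event has probability $O(e^{-\lambda^2/C})$, and there we use Cauchy--Schwarz and $\EE e^{2\epsilon|B(1)|^2}<\infty$. This proves the first bound in \eqref{claim}. Moreover, $\lambda$ times the conditional density converges pointwise to $(2\pi s_1^2)^{-1/2}e^{-S_0^2/2s_1^2}>0$. Fatou's lemma gives the second bound.

Now let $f=\sum_{k\ge1}k^{-2}2^kf_{2^k}$. On compact sets, $f_\lambda$ and its derivatives are $O(e^{-\lambda^2/4})$, so $f\in LSH$. By \eqref{claim}, $f\in L^1$. For $\tau\in[1/r,1]$, Lemma \ref{dynkin} gives $\mu_\tau(f_\lambda^r)\ge\mu_{1/r}(f_\lambda^r)$. Hence $\mu_\tau(f^r)\ge C^{-1}k^{-2r}2^{k(r-1)}$ for all large $k$.
\end{proof}

\subsection{Functions close to a constant}

Harmonic polynomials of degrees one and three need not be orthogonal on a stratified group. This phenomenon was used in \cite{ff,fg,garofalo} to disprove monotonicity formulas, and we borrow that idea.

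\begin{lemma}\label{linear}
Let $u$ be a harmonic polynomial of homogeneous degree at most three with $u(e)=0$, and let $V(\tau)=\mu_\tau(u^2)$. If the supremum in \eqref{reduce} is $1$, then $rV(\tau)\le V(1)$.
\end{lemma}

\begin{proof}
For small $\eta>0$, apply Lemma \ref{glue} with $k=3$ and $R=\eta^{-1/4}$. Uniformly in $\eta$, we have $|u_R|\le C(1+d)^3$ and $|\eta u_R|\le C(1+d)$. By \eqref{gauss}, the first two moments of $u_R$ differ from those of $u$ by $O(\eta^3)$. As $\mu_\tau(u)=0$, Taylor's formula gives
\[
\mu_\tau(e^{r\eta u_R})^{1/r}=1+\tfrac12\eta^2rV(\tau)+O(\eta^3).
\]
Compare this with the same expansion for $r=\tau=1$, noting that $e^{\eta u_R}\in LSH\cap L^1$.
\end{proof}

\begin{proposition}\label{delay}
There is $K_1>1$ such that, if $\tau\le1$ and the supremum in \eqref{reduce} is $1$, then $1/\tau\ge1+K_1(r-1)$.
\end{proposition}

\begin{proof}
By \eqref{z}, $h=w_2z-w_1w_2^2$ is harmonic and $X_1h=-2w_2^2$. So $\mu(w_1h)=\int_0^1\mu_\tau(X_1h)\,d\tau=-1$, and consequently $\mu(h^2)\ge1$. Let $\epsilon=1/(2\mu(h^2))$ and $u=w_1+\epsilon h$. By homogeneity $V(\tau)=\tau v(\tau)$, where $v(\tau)=1-2\epsilon\tau+\epsilon\tau^2/2$. On $[0,1]$ we have $0<v\le1$ and $v'\le-\epsilon$. Lemma \ref{linear} gives $r\tau\le v(1)/v(\tau)\le1-\epsilon(1-\tau)$. This is the claim with $K_1=1/(1-\epsilon)$.
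\end{proof}

\begin{example}\label{large}
Consider the step two group with coordinates $w_0,\dots,w_n,z_1,\dots,z_n$ and $\nabla z_j=w_0\xi_j-w_j\xi_0$. The polynomial $u=w_0+\frac1{2n}\sum_{j=1}^n(w_jz_j-w_0w_j^2)$ is harmonic, with $X_0u=1-\frac1n\sum_{j=1}^nw_j^2$ and $X_ju=(z_j-w_0w_j)/2n$ for $j\ge1$. Thus
\[
V'(\tau)=\mu_\tau(|\nabla u|^2)=(1-\tau)^2+\frac{5\tau^2}{2n} .
\]
If \eqref{sHC} holds with $\beta=0$, then $rV(r^{-2c})\le V(1)$ for $r\ge1$. Differentiating at $r=1$ gives $V(1)\le2cV'(1)$, and so $c\ge n/15$.
\end{example}

\section{Approximation and density}

We first use the dilated convolution, as in \cite{gkl15}.

\begin{lemma}\label{approx}
For $f\in LSH\cap L^1$ there are tame $f_j$ converging to $f$ locally uniformly and in $L^1$. If $\mu(\Delta f)<\infty$, we may also arrange that $\mu(\Delta f_j)\to\mu(\Delta f)$.
\end{lemma}

\begin{proof}
Let $\varphi_k\ge0$ be a smooth approximate identity with supports in $\{d\le1\}$ shrinking to $e$. For $\lambda\in(0,1)$ put $f_{k,\lambda}=(\varphi_k*f)\circ\delta_\lambda+1/k\in LSH$. The fields $X_i$ and $E$ are combinations of right-invariant fields with polynomial coefficients, and right-invariant derivatives of $\varphi_k*f$ fall on $\varphi_k$. So \eqref{point}, with $(1+\epsilon)\lambda^2<1$, shows that $f_{k,\lambda}$ is tame.

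For $g\in L^1$ we have $\mu((\varphi_k*g)\circ\delta_\lambda)=\int g(x)\int\varphi_k(y)\rho_{\lambda^2}(yx)\,dy\,dx$. The inner integral is at most $C_\lambda\rho(x)$ by \eqref{gauss}, and tends to $\rho_{\lambda^2}(x)$ as $k\to\infty$. By Lemma \ref{time}, $\rho_{\lambda^2}\le C\rho$ uniformly as $\lambda\uparrow1$. So the iterated limit is $\mu(g)$. Apply this to $g=f$ and to $g=\Delta f$, using $\Delta f_{k,\lambda}=\lambda^2(\varphi_k*\Delta f)\circ\delta_\lambda$, and take a diagonal sequence. Convergence in $L^1$ follows from Scheff\'e's lemma.
\end{proof}

By Fatou's lemma, an upper bound for \eqref{reduce} need only be checked on tame functions. In particular, Lemma \ref{dynkin} gives $\|e^{-tE}\|_{q\to q}=1$ for $t\ge0$.

\begin{proposition}\label{dense}
For $0<p<q<\infty$, the cone $LSH\cap L^q$ is dense in $LSH\cap L^p$.
\end{proposition}

\begin{proof}
If $f_j^p\to f^p$ in $L^1$, then $f_j\to f$ in $L^p$. So we may take $p=1$. Let $\mathcal C_\theta$ be the set of $f\in LSH$ with $C^{-1}\le f\le Ce^{\theta d^2/2}$ for some $C$. By Lemma \ref{approx}, it suffices to approximate elements of $\mathcal C_{\theta_0}$ for fixed $\theta_0\in(0,1)$. Let $A$ be the constant of Lemma \ref{glue} for $k=2$ and $L=1$, and fix $\gamma\in(0,1)$ with $\theta_0+2\gamma A<1$.

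Suppose $e^u\in\mathcal C_\theta$ with $0<\theta\le\theta_0$. Since $u_R$ is bounded below and grows linearly, $f_R=e^{(1-\gamma)u+\gamma u_R}$ lies in $\mathcal C_{(1-\gamma/2)\theta}$. Also $f_R\le Ce^{(\theta_0+2\gamma A)d^2/2}$ uniformly in $R$, so $f_R\to e^u$ in $L^1$. Thus $\mathcal C_\theta$ lies in the closure of $\mathcal C_{(1-\gamma/2)\theta}$. Iterate until $(1-\gamma/2)^j\theta_0<1/q$.
\end{proof}

\section{Proofs of the main results}

\subsection{sLSI is equivalent to full sHC}

\begin{proof}[Proof of Theorem \ref{A}(i)]
The density statement is Proposition \ref{dense}. By Lemma \ref{approx} and Fatou's lemma, \eqref{sLSI} holds as soon as it holds for tame functions.

We follow Gross's differentiation argument, as in \cite{gkl15,eld}. Let $f$ be tame with exponent $\theta$. Put $r(t)=e^{t/c}$, $f_t=(e^{-tE}f)^{r(t)}$ and
\[
\Phi(t)=\log\|e^{-tE}f\|_{r(t)}-\beta(1-1/r(t)).
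\]
On any interval $[0,t_0]$ where $\theta r(t)e^{-2t}<1$, the functions $f_t$ are tame with uniform bounds. Hence $\partial_tf_t=-Ef_t+c^{-1}f_t\log f_t$ has an integrable majorant there, and by \eqref{euler},
\[
\Phi'(t)=\frac{\Ent f_t-c\,\mu(\Delta f_t)-\beta\mu(f_t)}{c\,r(t)\,\mu(f_t)} .
\]

Assume partial \eqref{sHC}. For small $t$ we have $f\in L^{r(t)}$, so $\Phi(t)\le\Phi(0)$. Thus $\Phi'(0)\le0$, which is \eqref{sLSI} for $f$.

Assume \eqref{sLSI}. By \eqref{half}, $r(t)e^{-2t}\le1$ for all $t\ge0$, so $\Phi$ is nonincreasing on $[0,\infty)$. This is \eqref{sHC} for tame $f$, $p=1$ and $t=c\log q$. Lemma \ref{approx} extends it to all $f\in LSH\cap L^1$, the identity $\|e^{-tE}\|_{q\to q}=1$ extends it to later times, and \eqref{reduce} extends it to all $p$. Finally, \eqref{sHC} contains its partial form.
\end{proof}

\begin{remark}\label{forms}
By \eqref{euler}, the inequality $\Ent f\le c\mu(Ef)+\beta\mu(f)$ is equivalent to \eqref{sLSI} when imposed on any subclass of $LSH$ that contains the tame functions and on which $f$, $|\nabla f|$ and $Ef$ are integrable. This covers the formulation in \cite{eld}, where we take the integrability of $Ef$ as part of the hypothesis.
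\end{remark}

\subsection{sLSI on products implies LSI}

The idea is to let the squared norm of many Euclidean variables act as a time variable. This device goes back to Perelman \cite[\S6]{perelman}, and Davey \cite{davey} used it to derive parabolic theorems from elliptic ones.

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Suppose $G$ satisfies \eqref{LSI}. Then $c\ge\frac12$ by \eqref{half}. Subadditivity of entropy and the Gaussian inequality \cite{gross} give \eqref{LSI} on $G\times\R^n$ with the same $c$ and $\beta$. Since $|\nabla f|^2/f\le\Delta f$ on $LSH$, \eqref{sLSI} follows.

For the converse, it suffices to prove \eqref{LSI} for $f=e^v$, where $v$ is smooth and constant outside a compact set. For $y\in\R^n$ put $T=|y|^2/n-1\ge-1$. Then
\[
\Delta_y\psi(T)=2\psi'(T)+\tfrac4n(1+T)\psi''(T),\qquad|\nabla_yT|^2=\tfrac4n(1+T).
\]
Given $\epsilon>0$, define on $G\times\R^n$
\[
u=v-\tfrac12(\arctan T)\,\Delta v+\epsilon T+A(T-\arctan T).
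\]
With $\kappa=T^2/(1+T^2)$, its sub-Laplacian on the product is
\[
\Delta u=2\epsilon+\kappa\,(2A+\Delta v)-\tfrac12(\arctan T)\,\Delta^2v+O\bigl((1+A)/n\bigr),
\]
with an error term uniform on $G\times\R^n$. Since $|\arctan T|\le\frac\pi2\sqrt\kappa$, we can fix $A=A(v,\epsilon)>0$ so that the two middle terms add up to at least $-\epsilon$. Then $e^u\in LSH$ for large $n$.

Uniformly in $n$, we have $|u|+|\Delta u|+|\nabla u|^2\le C(2+T)$. Under Gaussian measure, $T\to0$ in probability as $n\to\infty$, and $\EE e^{aT}=e^{-a}(1-2a/n)^{-n/2}\to1$ for each $a$. So $e^u$ is integrable for large $n$, and all the integrands in \eqref{sLSI} for $e^u$ are uniformly integrable. As $T\to0$ and $n\to\infty$, we have $u\to v$, $|\nabla u|\to|\nabla v|$ and $\Delta u\to2\epsilon$. Since $\Delta e^u=e^u(|\nabla u|^2+\Delta u)$, the limit of \eqref{sLSI} is
\[
\Ent e^v\le c\,\mu\bigl(e^v(|\nabla v|^2+2\epsilon)\bigr)+\beta\mu(e^v).
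\]
Let $\epsilon\to0$.
\end{proof}

\subsection{The admissible constants in sLSI}

Let $\Psi(s)=(s^2\log s^2-s^2+1)/(s-1)^2$. This extends to a positive continuous function on $[0,\infty)$, with $\Psi(1)=2$ and $\Psi(s)\sim\log s^2$ at infinity. If $F\ge0$ and $\mu(F^2)=1$, then $\Ent F^2=\mu((F-1)^2\Psi(F))$. By \eqref{point}, for every $\epsilon>0$,
\begin{equation}\label{psi}
\Psi(\sqrt f)\le C_\epsilon+(1+\epsilon)d^2/2,\qquad f\in LSH,\quad\mu(f)=1 .
\end{equation}

\begin{proposition}\label{admissible}
On every $G$, we have $\cs(G,0)<\infty$, and for each $c>\frac12$ the inequality \eqref{sLSI} holds with some $\beta<\infty$. If $G$ is non-abelian, then $\cs(G,\beta)>\frac12$ for every $\beta$.
\end{proposition}

The finiteness of $\cs(G,0)$ also follows from \cite{by,eld}.

\begin{proof}
Let $f$ be tame with $\mu(f)=1$. Corollary \ref{weighted} and \eqref{psi} give $\Ent f\le C\mu(\Delta f)$. By \eqref{point} and Lemma \ref{U} with $a=0$,
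\[
\Ent f\le\log C_\epsilon+\tfrac12(1+\epsilon)\mu(d^2f)\le\tfrac12(1+\epsilon)^2\mu(\Delta f)+C'_\epsilon .
\]
This proves the first two claims. If \eqref{sLSI} held with $c=\frac12$, then Theorem \ref{A}(i) would make \eqref{reduce} finite at $\tau=1/r$. For non-abelian $G$ this contradicts Proposition \ref{unbounded}.
\end{proof}

\subsection{sLSI has a smaller best constant than LSI}

We use a concentration-compactness argument \cite{lions}. Its two cases follow Rothaus's alternative between a nonconstant extremal and an eigenfunction \cite{rothaus}.

\begin{proof}[Proof of Theorem \ref{B}]
The numbers $\cs(G\times\R^n,\beta)$, $n\ge0$, are nondecreasing, as one sees from functions independent of the last variable. By Theorem \ref{A}(ii) their limit is $\cl(G,\beta)$. In view of Proposition \ref{admissible}, it remains to show that \eqref{LSI} fails for $c=\cs(G,\beta)\in(\frac12,\infty)$. Suppose that it holds.

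\emph{Step 1: compactness.} Choose nonconstant tame $f_j$ with $\mu(f_j)=1$ and
\[
(\Ent f_j-\beta)/\sigma_j^2\to c,\qquad\text{where }\sigma_j=\mu(\Delta f_j)^{1/2}>0 .
\]
Proposition \ref{admissible}, applied with a constant in $(\frac12,c)$, shows that $\sigma_j$ is bounded. Passing to a subsequence, let $\sigma_j\to\sigma$. If $\beta>0$ then $\sigma>0$, because eventually $\beta\le\Ent f_j\le C\sigma_j^2$. If $\beta=0$, we read $\beta/\sigma^2$ as $0$.

Put $F_j=\sqrt{f_j}$ and $h_j=(F_j-1)/\sigma_j$. Then $4|\nabla h_j|^2\le\Delta f_j/\sigma_j^2$, and $\mu((1+d^2)h_j^2)\le C$ by Corollary \ref{weighted}. By (F4) we may assume that $h_j\to h$ in $L^2$, almost everywhere, and weakly in $H^1$. Then $F_j\to F:=1+\sigma h$ in $L^2$ and almost everywhere. We may also assume that $\omega_R=\lim_j\sigma_j^{-2}\int_{d>R}\Delta f_j\,d\mu$ exists for each integer $R$. Let $\omega=\lim_{R\to\infty}\omega_R$. Weak lower semicontinuity on balls gives $4\mu(|\nabla h|^2)\le1-\omega$.

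Now $\Ent f_j/\sigma_j^2=\mu(h_j^2\Psi(F_j))$. On $\{d\le2R\}$ the functions $\Psi(F_j)$ are uniformly bounded, so the integral over this set converges to that of $h^2\Psi(F)$. For the remainder, \eqref{psi} and Lemma \ref{U} with $a=1$ give, for large $R$,
\[
\limsup_j\int_{d>2R}h_j^2\Psi(F_j)\,d\mu\le\tfrac12(1+\epsilon)^2\omega_R+C_\epsilon\int_{d>R}h^2d\mu .
\]
Letting $R\to\infty$ and then $\epsilon\to0$, we obtain $c+\beta/\sigma^2\le\mu(h^2\Psi(F))+\omega/2$.

On the other hand,
\begin{equation}\label{extremal}
\mu(h^2\Psi(F))\le4c\,\mu(|\nabla h|^2)+\beta/\sigma^2 .
\end{equation}
For $\sigma>0$ this is \eqref{L2} for $F$. For $\sigma=0$, the identity $2\mu(h_j)+\sigma_j\mu(h_j^2)=0$ gives $\mu(h)=0$, and \eqref{extremal} is the Poincar\'e inequality $\operatorname{Var}_\mu h\le2c\,\mu(|\nabla h|^2)$, obtained by linearizing \eqref{L2}. Combining these estimates,
\[
c\le4c\,\mu(|\nabla h|^2)+\omega/2\le c(1-\omega)+\omega/2 .
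\]
Since $c>\frac12$, we conclude that $\omega=0$, that $4\mu(|\nabla h|^2)=1$, and that \eqref{extremal} is an equality. In particular $h$ is nonconstant. As $4\mu(|\nabla h_j|^2)\le1$, we also get $\nabla h_j\to\nabla h$ strongly in $L^2$.

\emph{Step 2: the case $\sigma=0$.} The functions $(f_j-1)/\sigma_j=2h_j+\sigma_jh_j^2$ converge to $2h$ in $L^1$, and their sub-Laplacians have $L^1$ norm $\sigma_j\to0$. So $h$ is harmonic. Being extremal for the Poincar\'e inequality, it also satisfies $2c(\Delta h+\nabla h\cdot\nabla\ell)+h=0$, where $\ell=\log\rho$. Lemma \ref{rigid}(i) gives $h=0$, a contradiction.

\emph{Step 3: the case $\sigma>0$.} Let $f=F^2$. It inherits the bound \eqref{point}, so it is locally bounded. The nonnegative functions $\Delta f_j-4|\nabla F_j|^2$ have integrals $\sigma_j^2(1-4\mu(|\nabla h_j|^2))\to0$. Hence
\begin{equation}\label{weak}
\Delta f=4|\nabla F|^2\quad\text{in distributions.}
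\end{equation}
Since $F$ is extremal in \eqref{L2}, we have $4c\,\mu(\nabla F\cdot\nabla\varphi)=\mu(F\varphi(\log f-\beta))$ for bounded, compactly supported $\varphi\in H^1$. Take $\varphi=F\psi/\rho$ with $\psi\in C_c^\infty(G)$. By \eqref{weak}, $\int\nabla f\cdot\nabla\psi\,dm=-4\int|\nabla F|^2\psi\,dm$. We obtain
\begin{equation}\label{HJ}
4c|\nabla F|^2+2c\nabla f\cdot\nabla\ell+f(\log f-\beta)=0\quad\text{a.e.}
\end{equation}

We check that $f$ is locally bounded away from zero. On any fixed ball about $e$, \eqref{HJ} and $\nabla f=2F\nabla F$ imply $|\nabla f|^2\le Cf^2(1+|\log f|)$. So $v_\epsilon=\log(f+\epsilon)$ satisfies $|\nabla v_\epsilon|^2\le C(1+|v_\epsilon|)$ there, uniformly in $\epsilon>0$; here we use $s^2|\log s|\le1$ for $s=f/(f+\epsilon)$. The functions $(1+|v_\epsilon|)^{1/2}$ therefore have uniformly bounded sub-gradient, and hence uniformly bounded oscillation, on each such ball. Since $f>0$ on a set of positive measure, letting $\epsilon\to0$ shows that $u=\log f-\beta$ is locally bounded.

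We may now test \eqref{weak} against $\psi/f$, which gives $\Delta u=0$. Dividing \eqref{HJ} by $f$ gives the equation in Lemma \ref{rigid}(ii), and $u\le C(1+d^2)$ by \eqref{point}. So $u=0$ and $h$ is constant, again a contradiction.
\end{proof}

\subsection{The times to boundedness and to contraction}

For large $q/p$ we do not integrate \eqref{sLSI}. We compare $\sqrt f$ with its heat extension instead.

\begin{proposition}\label{late}
For every $G$ there is $\alpha>0$ such that $\mu_\tau(f^r)\le\mu(f)^r$ whenever $f\in LSH\cap L^1$, $r\ge1$ and $r\tau\le\alpha$.
\end{proposition}

\begin{proof}
We may assume that $f$ is tame, $\mu(f)=1$ and $\tau\le\frac12$. Put $F=\sqrt f$, $a=\mu(F)$ and $\sigma^2=1-a^2=\|F-a\|_2^2$. Lemma \ref{dynkin}, applied to left translates of $F$, gives
\[
F(x)\le\int F(y)\rho_{1-\tau}(y^{-1}x)\,dy=:a+W(x).
\]
By the semigroup property $\mu_\tau(W)=0$. By Cauchy--Schwarz $|W|\le\sigma\phi$, where
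\[
\phi(x)^2=\int\bigl(\rho_{1-\tau}(y^{-1}x)-\rho(y^{-1})\bigr)^2\rho(y)^{-1}dy .
\]
Integrating \eqref{grad} in time and along a geodesic from $e$ to $x$, we find
\[
|\rho_{1-\tau}(y^{-1}x)-\rho(y^{-1})|\le C(d(x)+\tau)\,e^{Cd(x)^2}e^{-2d(y)^2/5}.
\]
Also $\rho\ge C^{-1}e^{-3d^2/5}$. So there is $C_1$ with $\phi^2\le C_1(d^2+\tau)e^{C_1d^2}$ and $1+2\phi^2\le e^{C_1(d^2+\tau)}$. If $C_1r\tau\le\frac14$, scaling gives
\[
\mu_\tau\bigl(\phi^2(1+2\phi^2)^{r-1}\bigr)\le C_1\tau\,\mu\bigl((1+d^2)e^{(1+d^2)/4}\bigr)=:C_2\tau .
\]

Taylor's formula and Cauchy--Schwarz give, respectively,
\begin{gather*}
(a+W)^{2r}\le a^{2r}+2ra^{2r-1}W+2r^2W^2(a+|W|)^{2r-2},\\
(a+\sigma\phi)^2\le(1-\sigma^2/2)(1+2\phi^2).
\end{gather*}
With $s=r\sigma^2$, it follows that
\[
\mu_\tau(f^r)\le(1-\sigma^2)^r+2C_2r^2\tau\sigma^2(1-\sigma^2/2)^{r-1}\le e^{-s}+4C_2r\tau\,se^{-s/2}.
\]
Since $se^{-s/2}\le1-e^{-s}$, this is at most $1$ provided also $4C_2r\tau\le1$.
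\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use \eqref{reduce} throughout.

(i) If $r\tau<1$, then \eqref{point} and \eqref{gauss} give $\mu_\tau(f^r)\le C\mu(f)^r$. If $r\tau\ge1$, take the $p$th root of the function in Proposition \ref{unbounded}.

(ii) The norm is always at least $1$, because constants are in $LSH$. The set of times at which it equals $1$ is closed, by Fatou's lemma, and is stable under increasing $t$, since $\|e^{-tE}\|_{q\to q}=1$. The lower bound for $t_*$ is Proposition \ref{delay}. With $c=\cs(G,0)<\infty$, Theorem \ref{A}(i) and Proposition \ref{late} give $e^{2t_*}\le\min(r^{2c},r/\alpha)$. Using the first term for $r\le2$ and the second for $r\ge2$, we obtain $e^{2t_*}\le1+K_2(r-1)$.
\end{proof}

\end{document}
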